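\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\KM}{\mathbb K}
\newcommand{\OM}{\mathbb O}
\newcommand{\FM}{\mathbb F}
\newcommand{\VM}{\mathbb V}
\newcommand{\DM}{\mathbb D}
\newcommand{\AC}{\mathcal A}
\newcommand{\BC}{\mathcal B}
\newcommand{\NC}{\mathcal N}
\newcommand{\OC}{\mathcal O}
\newcommand{\SC}{\mathcal S}
\newcommand{\TC}{\mathcal T}
\newcommand{\SG}{\mathfrak S}
\newcommand{\gG}{\mathfrak g}
\newcommand{\nG}{\mathfrak n}
\newcommand{\II}{\mathbf I}
\newcommand{\RR}{\mathbf R}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ic}{IC}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
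\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Exceptional nilpotent cones at bad primes]
{Decomposition numbers for exceptional nilpotent cones at bad primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juteau computed the decomposition numbers for perverse sheaves at the two
ends of the nilpotent cone. We determine the whole decomposition matrix
for the adjoint groups $F_4$, $E_6$ and $E_7$ in characteristic $3$, $E_6$
in characteristic $2$, and $E_8$ in characteristic $5$. Its columns are
given by the indecomposable summands of an explicit lattice for the Weyl
group, built from parabolic permutation modules and exterior powers of a
root lattice. For $E_8$ in characteristic $3$ we obtain $101$ of the $105$
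columns, and we show that one of the others does not come from an
indecomposable lattice.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the decomposition matrix for equivariant perverse
sheaves on the nilpotent cone $\NC$ of an adjoint group $G$ of exceptional
type, when the characteristic $\ell$ of the coefficients is bad for $G$.
The rows of this matrix are indexed by the simple perverse sheaves in
characteristic zero, and its columns by those in characteristic $\ell$. The
entries are the multiplicities in the modular reductions.

These numbers were introduced by Juteau \cite{Ju1}. He computed them, in all
types, for two pairs of orbits: regular and subregular, minimal and zero.
He also proved that the decomposition matrix of the Weyl group $W$ is a
submatrix \cite{Ju2}. For $GL_n$, the whole matrix is that of a Schur algebra,
by Mautner's equivalence \cite{Ma}. Achar, Henderson, Juteau and Riche
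\cite{AHJR1,AHJR2,AHJR3} divided the columns into induction series, counted
the cuspidal ones, and studied $G_2$, and $E_6$ for $\ell=3$, in detail. The
matrix of $W$ accounts only for the principal series. To our knowledge, the
full matrix at a bad prime was not known for any exceptional group larger
than $G_2$.

We determine it when $(G,\ell)$ is one of
\begin{equation}\label{eq:list}
(G_2,2),\quad (F_4,3),\quad (E_6,2),\quad (E_6,3),\quad (E_7,3),\quad (E_8,5).
\end{equation}
The first case is included because the proof covers it. The answer is
uniform. Let $X$ be the root lattice of $G$ over $\mathbb Z_\ell$ in types
$G_2$ and $F_4$, and the root lattice of $E_8$ over $\mathbb Z_\ell$ in
types $E_6$, $E_7$ and $E_8$. Theorem \ref{th:main} says that, under the
Springer correspondence, \emph{the columns of the decomposition matrix are
exactly the characters of the indecomposable summands of}
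\begin{equation}\label{eq:M}
\bigoplus_{J}\ \bigoplus_{k=0}^{\ell-1}\ \mathbb Z_\ell[W/W_J]\otimes\Lambda^kX,
\end{equation}
where $W_J$ runs over the standard parabolic subgroups. At most one row lies
outside the Springer correspondence, and it has a single non-zero entry.

One would like to have every exceptional group at every bad prime, and we
fall short of this. The matrix for $(G_2,3)$ follows from \cite{Ju1,Ju2}, so
the only odd case missing from \eqref{eq:list} is $(E_8,3)$. There we find
$101$ of the $105$ columns, and we prove that the statement above fails,
whatever lattice is put in place of \eqref{eq:M}. The other four columns
remain undetermined. We do not treat $F_4$, $E_7$ and $E_8$ for $\ell=2$.

Inducing projective objects from Levi subgroups is a classical method for
finite reductive groups (see \cite{DG}). We combine it with Mautner's
geometric Schur functor \cite{Ma}. The main difficulty lies in the cuspidal
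columns, which induction does not reach. For these we use summands of direct
images under semi-small maps, which are parity sheaves in the sense of
\cite{JMW}. The twist by the sign character which produces enough of them
was suggested by the geometric Ringel duality of \cite{AM}.

The article is organized as follows. Section \ref{sec:proj} attaches a
$W$-lattice to each column, and gives a criterion for it to be
indecomposable. Section \ref{sec:tech} contains two tools for computing a
column. In Section \ref{sec:reg}, we use the calculation of \cite{Ju1} for
simple singularities to find the lattices of the regular and subregular
orbits. The other cuspidal columns are computed in Section \ref{sec:rank}
for $G_2$, $F_4$ and $E_8$, and in Section \ref{sec:E6} for $E_6$. The main
theorem and some examples are in Section \ref{sec:main}.

\section{Projective perverse sheaves on the nilpotent cone}
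\label{sec:proj}

\subsection{Context}

We work over $\mathbb C$, with the classical topology. Let $G$ be a connected
reductive group with connected centre. Its Levi subgroups have connected
centre too, and everything below depends only on the adjoint group. We write
$2\nu=\dim\NC$, and $\BC_e$ for the Springer fibre at $e\in\NC$. The
component groups $A_G(e)$ are products of symmetric groups, so we may take
$(\KM,\OM,\FM)=(\mathbb Q_\ell,\mathbb Z_\ell,\mathbb F_\ell)$ as modular
system. Let $V$ be the reflection representation of $W$ over $\KM$. The sign
character is denoted by $\sgn$ for $W$ and by $\e$ for $A_G(e)$.

Let $\AC$ be the category of $G$-equivariant perverse $\OM$-sheaves on
$\NC$, for the perversity $p$ of \cite{Ju1}. A \emph{lattice} in $\AC$ is a
torsion-free object $Y$. Its modular reduction is $\FM Y=Y/\ell Y$. For any
object $Y$, the kernel of $\ell$ is denoted by ${}_\ell Y$. The simple objects
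of $\AC$ are the $\ic(\OC,\tau)$, where $\OC$ is an orbit and $\tau$ is a
simple $\FM A_G(e)$-module, $e\in\OC$.

Over $\KM$ the category is semisimple (see \cite{RR}). The Springer
correspondence attaches to $\chi\in\Irr W$ a simple object
$\ic(\chi)=\ic(\OC_\chi,\rho_\chi)$. We normalize it so that the trivial
character goes to the regular orbit. For $S=\ic(\OC,\tau)$, let $d_{\chi,S}$
be the multiplicity of $S$ in the reduction of a lattice in $\ic(\chi)$. Then
\begin{equation}\label{eq:tri}
d_{\chi,S}=0\ \text{ unless }\OC_\chi\geq\OC,\qquad
d_{\chi,S}=[\FM\rho_\chi:\tau]\ \text{ if }\OC_\chi=\OC.
\end{equation}

\subsection{Projective covers}

\begin{lemma}
The category $\AC$ is equivalent to the category of finitely generated
modules over a finite $\OM$-algebra. Hence each simple object $S$ has a
projective cover $P_S$, and $[\KM P_S:\ic(\chi)]=d_{\chi,S}$.
\end{lemma}

\begin{proof}
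Choose compact semi-algebraic normal Morse data $(N,N^-)$ at a point of an
orbit $\OC$, and let $Z=N\setminus N^-$. If $Y$ is perverse over $\FM$, then
$R\Hom(\FM_Z,Y)$ is dual to the Morse group of the Verdier dual $\DM Y$. So it
is concentrated in degree $\dim\OC$, and it is non-zero if $\OC$ is open in
the support of $Y$ \cite[\S10.3]{KS}. By reduction modulo $\ell$ and
d\'evissage, $Y\mapsto\Hom(\OM_Z,Y[\dim\OC])$ is exact on $\AC$. As in
\cite[\S11]{MV}, this functor is representable: apply to $\OM_Z[-\dim\OC]$ the
left adjoint of the functor forgetting equivariance, and take ${}^pH^0$.
The sum of these objects over all orbits is a projective generator of the
noetherian category $\AC$. The last assertion is Brauer reciprocity.
\end{proof}

\subsection{Induction and the Schur functor}

Let $L$ be a Levi factor of a parabolic subgroup. Parabolic induction
$\II:\AC_L\to\AC$ is exact and transitive, and both its adjoints are exact.
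Its left adjoint $\RR$ is also right adjoint to induction from the opposite
parabolic subgroup (see \cite{AHR,AM} and \cite[\S2]{AHJR1}). Thus $\II$ and
$\RR$ preserve lattices and projective objects.

The Springer sheaf $\SC$ is induced from a maximal torus, so it is
projective. The Springer action gives $\End(\SC)=\OM W$ \cite{AHJR4}. Hence
$\VM=\Hom(\SC,-)$ is an exact functor to $\OM W$-modules, and it sends
$\ic(\chi)$ to $\chi$. We write $\ch Y$ for the character of $\KM\VM Y$.

\begin{lemma}\label{lem:ind}
We have $\VM_L\RR Y\simeq(\VM Y)|_{W_L}$ and
$\VM\II Y\simeq\Ind_{W_L}^W\VM_LY$.
\end{lemma}

\begin{proof}
We have $\II\SC_L=\SC$, and the induced map $\OM W_L\to\OM W$ is the
inclusion, since this is so over $\KM$. The first formula follows by
adjunction. We also get a morphism of exact functors
$\Ind_{W_L}^W\VM_L\to\VM\II$. It is bijective on $\SC_L$. If $\VM_LY=0$, both
functors kill $Y$, by the Mackey formula \cite[Theorem 2.2]{AHJR3} and
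Nakayama's lemma. Now any $Y$ receives a map from some $\SC_L^n$ whose
cokernel is killed by $\VM_L$. This gives surjectivity for all $Y$.
Surjectivity for the kernel of that map gives injectivity.
\end{proof}

For $Y$ in $\AC$, let $\ov Y$ be its quotient by the largest subobject killed
by $\KM\VM$. It is a lattice. This operation commutes with $\II$ and $\RR$,
because over $\KM$ these functors respect the series of \cite{Lu2}. We set
\[
M_S=\VM\ov P_S,\qquad\text{so that}\qquad\ch M_S=\sum_\chi d_{\chi,S}\,\chi.
\]
Let $\mathfrak P_G$ be the class of direct sums of lattices $M_S$. By Lemma
\ref{lem:ind}, induction and restriction between $W_L$ and $W$ preserve these
classes.

A simple object is \emph{cuspidal} if $\RR$ kills it for all $L\neq G$, or
equivalently if it is not a quotient of a properly induced object. So $S$ is
non-cuspidal if and only if $P_S$ is a summand of some $\II P_c$, with $c$
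cuspidal for a proper Levi subgroup. In that case $M_S$ is a summand of
$\Ind_{W_L}^WM_c$. Green's theorem on the zeros of characters of relatively
projective lattices \cite[Ch.~IV]{Fe} then gives the following.

\begin{lemma}\label{lem:green}
If $\ch M_S$ is non-zero at an $\ell$-element of $W$ which fixes no non-zero
vector of $V$, then $S$ is cuspidal.
\end{lemma}

We will use the following results of \cite{AHJR1,AHJR2,AHJR3} on cuspidal
objects, for groups with connected centre.
\begin{enumerate}[({C}1)]
\item They are attached to distinguished orbits. For a product, they are the
products of cuspidal objects.
\item In type $A_{n-1}$ there is one only if $n$ is a power of $\ell$.
\item For $\ell$ odd there is none in types $B_2$, $B_3$, $C_3$,
$D_4,\dots,D_7$ and $E_7$. For $\ell\neq3$ there is none in type $E_6$.
\item Their number is $2$, $3$, $3$, $8$, $5$ for $(G_2,2)$, $(F_4,3)$,
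$(E_6,3)$, $(E_8,3)$, $(E_8,5)$ respectively.
\end{enumerate}

\subsection{Saturated lattices}

\begin{definition}
A lattice $Y$ in $\AC$ is \emph{saturated} if no non-zero subobject of
$\FM Y$ is killed by $\VM$.
\end{definition}

In particular $\FM Y$ then has no cuspidal subobject, unless $G$ is a torus.

\begin{lemma}\label{lem:sat}
Induction preserves saturated lattices. If $Y$ is saturated, then
$\Hom(Z,Y)\to\Hom_W(\VM Z,\VM Y)$ is bijective for all $Z$ in $\AC$.
\end{lemma}

\begin{proof}
Let $Y$ be saturated in $\AC_L$. If $\VM S=0$, then $\VM_L\RR S=0$, so
$\Hom(S,\FM\II Y)=\Hom(\RR S,\FM Y)=0$. This proves the first assertion.

In the second one, both modules are free. We have $Y=\ov Y$, so the map is
bijective over $\KM$. If $\VM f$ is divisible by $\ell$, the image of
$Z\to\FM Y$ is killed by $\VM$, hence is zero. So $f$ is divisible by $\ell$.
\end{proof}

Thus $\SC$ is saturated, and $\Hom(Z,\SC)=(\VM Z)^*$. Consider the hypothesis
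\begin{equation}\tag{H}
\ov P_c\text{ is saturated for every cuspidal $c$ of every proper Levi subgroup.}
\end{equation}

\begin{proposition}\label{prop:red}
Assume \textup{(H)}.
\begin{enumerate}[(i)]
\item If $S$ is not cuspidal, then $\ov P_S$ is saturated.
\item If $\FM\ov P_S$ has no cuspidal subobject, then $\ov P_S$ is saturated.
\item The non-zero $M_S$ with $\ov P_S$ saturated are indecomposable and
pairwise non-isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (i) and (iii) follow from Lemma \ref{lem:sat}, since $\ov P_S$ has top
$S$ when it is non-zero. For the same reason, $\ov P$ is saturated for every
projective object $P$ of a proper Levi subgroup. For (ii), let $S'$ be a
simple subobject of $\FM\ov P_S$, and choose $L\neq G$ with $\RR S'\neq0$.
Then $\RR S'$ embeds in the reduction of the saturated lattice
$\ov{\RR P_S}$. Hence $\VM S'=\VM_L\RR S'\neq0$.
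\end{proof}

\section{Two techniques}
\label{sec:tech}

We fix a simple object $c=\ic(\OC,\tau)$ and a point $e\in\OC$. Let $\Pi$ be
the projective cover of $\tau$ over $\OM A_G(e)$. Let $U$ be the union of the
orbits $\geq\OC$, and $U'=U\setminus\OC$, with inclusions $i:\OC\to U$ and
$j:U'\to U$. Restrictions to $U$ and $U'$ will often be left implicit.

\subsection{Inert objects}

For equivariant complexes $Y$ on $U$ and $Y'$ on $U'$, we set
\begin{gather*}
a^n(Y)=\Hom_{A_G(e)}\bigl(\Pi,\mathcal H^{n-\dim\OC}(i^!Y)_e\bigr),\\
b^n(Y)=\Hom_{A_G(e)}\bigl(\Pi,\mathcal H^{n-\dim\OC}(i^*Y)_e\bigr),
\end{gather*}
and $\Psi^n(Y')=b^n(j_*Y')$. There is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to a^n(Y)\to b^n(Y)\to\Psi^n(Y)\to a^{n+1}(Y)\to\cdots
\end{equation}
On perverse sheaves, $a^0$ is left exact and $b^0$ is right exact. We say
that a simple perverse sheaf on $U'$ is \emph{inert} if $\Psi^{-1}$ and
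$\Psi^0$ vanish on it.

\begin{lemma}\label{lem:inert}
Let $Y$ be a perverse sheaf of finite length on $U$.
\begin{enumerate}[(i)]
\item If all the composition factors of $Y|_{U'}$ are inert, then $a^0(Y)$
and $b^0(Y)$ both have length $[Y:c]$.
\item If at most one of them, counted with multiplicity, is not inert, and
if $a^0(Y)=b^0(Y)=0$, then $[Y:c]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The objects in (i) form a Serre subcategory, on which $a^0\simeq b^0$ by
\eqref{eq:les}. So this functor is exact there. It takes $c$ to $\FM$ and
kills the other simple objects. In (ii), choose $Y_1\subset Y_2\subset Y$
such that $Y_2/Y_1$ is the exceptional simple factor, if there is one. Then
$a^0(Y_1)=0$ and $b^0(Y/Y_2)=0$, and (i) applies to $Y_1$ and $Y/Y_2$.
\end{proof}

\begin{corollary}\label{cor:inert}
Suppose $\OC_\chi>\OC$, and let $Y'$ be a lattice in $\ic(\chi)|_{U'}$. If
$\FM Y'$ has at most one composition factor which is not inert, then
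$d_{\chi,c}=\dim{}_\ell\Psi^0(Y')$. If it has none, then $d_{\chi,c}=0$.
\end{corollary}

\begin{proof}
The comparison of intermediate extension and modular reduction in
\cite[\S2]{Ju1} gives an exact sequence
\[
0\to i_*\,{}_\ell({}^pH^0i^*j_*Y')\to\FM\,{}^pj_{!*}Y'\to{}^pj_{!*}\FM Y'\to0.
\]
By Lemma \ref{lem:inert}, $c$ does not occur in the last term. If all the
factors are inert, then $\Psi^0(\FM Y')=0$, and so $\Psi^0(Y')=0$.
\end{proof}

\subsection{Richardson sheaves}

Let $\TC_L$ be induced from the skyscraper sheaf $\OM$ at $0\in\NC_L$. It is
the shifted direct image of $\OM$ under the semi-small map
$T^*(G/P)\to\NC$, where $P$ has Levi factor $L$. It is self-dual and
saturated, and $\VM\TC_L=\Ind_{W_L}^W\sgn$. We call its indecomposable
summands \emph{Richardson sheaves}. By Lemma \ref{lem:sat}, they correspond
to the indecomposable summands of $\Ind_{W_L}^W\sgn$. The next two lemmas are
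familiar from the theory of parity sheaves \cite{JMW}. We give proofs which
are valid for all $\ell$.

\begin{lemma}\label{lem:rich}
The restriction of a Richardson sheaf $T$ to a $G$-stable open set is
indecomposable or zero. Its support is the closure of one orbit, and $T$ is
determined by its restriction to that orbit, which is a shifted
indecomposable local system.
\end{lemma}

\begin{proof}
Over any open set, $\Hom(\TC_L,\TC_{L'})$ is the top Borel--Moore homology of
the fibre product, which has a basis of irreducible components. So
restriction to open sets is surjective on morphisms. As $\End(T)$ is local,
a non-zero restriction of $T$ is indecomposable and determines $T$. Apply
this to an open set which meets the support in its maximal orbits.
\end{proof}

\begin{lemma}\label{lem:even}
For a Richardson sheaf $T$, the modules $b^n(T)$ and $a^{-n}(T)$ are free, of
rank
\[
\bigl\langle\ch T,\ \Hom_{A_G(e)}\bigl(\KM\Pi,H^{n+2\dim\BC_e}(\BC_e,\KM)\bigr)\bigr\rangle.
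\]
In particular they vanish for odd $n$.
\end{lemma}

\begin{proof}
The ranks are given by Springer theory over $\KM$. By self-duality, it
remains to show that the fibre of $T^*(G/P)$ over $e$ has torsion-free
cohomology. By the Leray--Hirsch theorem, we may replace it by its inverse
image $Z=\{gB\mid g^{-1}e\in\nG_P\}$ in $G/B$, where $\nG_P$ is the nilradical.

We follow \cite{DLP}. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple, with
grading $\gG=\bigoplus\gG_n$ and parabolic subgroup $P_e\supset G_0$. Since
$P_e\cdot e$ is open in $\gG_{\geq2}$, the intersection of $Z$ with an orbit
$P_ewB/B$ is smooth. It is an affine space bundle over its $h$-fixed locus
\[
Z_w=\{g\in G_0/(G_0\cap{}^wB)\mid g^{-1}e\in\gG_2\cap w\nG_P\}.
\]
Choose a generic real coweight $\lambda$ such that the roots of ${}^wB$ are
those with $\alpha(\lambda)>0$, and the roots of $w\nG_P$ those with
$\alpha(\lambda)>1$. The Borel subalgebra defined by $\lambda-h/2$ meets
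$\gG_0$ in the Lie algebra of $G_0\cap{}^wB$, and $\gG_2$ in
$\gG_2\cap w\nG_P$. So $Z_w$ is isomorphic to a union of connected components
of $\BC_e^h$. By \cite[Theorem 3.9]{DLP}, its integral cohomology is free and
even. Hence so is that of $Z$.
\end{proof}

\section{Regular and subregular classes}
\label{sec:reg}

Let $c_0$ and $c_1$ be the simple objects attached to the trivial local
systems on the regular and subregular orbits. Let
$\Delta_0=\OM_\NC[2\nu]$, and let $\Delta_1$ be the ${}^pj_{!*}$-extension of
the shifted constant sheaf $\OM$ on the subregular orbit.

\subsection{Regular class}

\begin{proposition}\label{prop:reg}
We have $\ov P_{c_0}=\Delta_0$. This lattice is saturated, and $M_{c_0}=\OM$.
\end{proposition}

\begin{proof}
The cone $\NC$ is defined in $\gG$ by $r=\dim\gG-2\nu$ equations. So
restriction to $\NC$, shifted by $[-r]$, is left $t$-exact. Hence
$\FM_\NC[2\nu]$ is perverse and $\Delta_0$ is a lattice. Its stalks show that
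its top is $c_0$. Since $\KM P_{c_0}$ is simple by \eqref{eq:tri}, we get
$\ov P_{c_0}=\Delta_0$. The simple perverse sheaf $\FM_\gG[\dim\gG]$ embeds in
the Grothendieck sheaf. By left exactness, the natural map
$\FM\Delta_0\to\FM\SC$ is injective.
\end{proof}

The proof also shows that $\SC/\Delta_0$ is a lattice, so that
$\Delta_0=\SC^W$.

\subsection{Subregular class}

Suppose that the root system $\Phi$ of $G$ has type $D_4$, $D_5$ or $E_6$. Let
$Q(\Phi)\subset P(\Phi)$ be its root and weight lattices over $\OM$, and
$d=\dim\FM\otimes P(\Phi)/Q(\Phi)$. We have
\[
H^1(W,Q(\Phi))=(V/Q(\Phi))^W=P(\Phi)/Q(\Phi).
\]
Consider the extensions $0\to Q(\Phi)\to M\to\OM^m\to0$ of a trivial module
whose connecting map $\OM^m\to P(\Phi)/Q(\Phi)$ is surjective. For $m=d$ the
middle term is unique up to isomorphism, and we call it $I$. In general it is
$I\oplus\OM^{m-d}$. The root lattice $X$ of $E_8$ is such an extension,
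because it is unimodular and contains $Q(\Phi)$ as a primitive sublattice. So
\begin{equation}\label{eq:X}
X|_W\simeq I\oplus(\text{trivial}).
\end{equation}
In particular $I$ is self-dual.

\begin{proposition}\label{prop:sub}
We have $M_{c_1}\simeq I$. Any cuspidal subobject of $\FM\ov P_{c_1}$ embeds
in $\FM\Delta_1$, and is different from $c_0$ and $c_1$.
\end{proposition}

\begin{proof}
Let $U$ be the union of the regular and subregular orbits. Their component
groups are trivial. By \cite[\S4]{Ju1}, the punctured transverse slice
$\Sigma$ has $H^2(\Sigma,\OM)\simeq P(\Phi)/Q(\Phi)$, and $d_{1,c_1}=d$. On $U$
we have $\Ext^1(\Delta_1,\Delta_0)=H^2(\Sigma,\OM)$. A minimal set of
generators $x_1,\dots,x_d$ defines an extension
\[
0\to\Delta_0^d|_U\to E\to\Delta_1|_U\to0.
\]
The $x_i$ remain linearly independent in
$\Ext^1(\Delta_1,c_0)=H^2(\Sigma,\FM)$, so $E$ has top $c_1$. Therefore its
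${}^pj_!$-extension to $\NC$ is a quotient of $P_{c_1}$. They have the same
class over $\KM$, so the torsion-free quotient of this extension is
$\ov P_{c_1}$. It follows that $M_{c_1}^*=\Hom_U(E,\SC)$.

For $e$ subregular, $\Hom_U(\Delta_1,\SC)=H_2(\BC_e,\OM)=Q(\Phi)$, and
$\Ext^1_U(\Delta_1,\SC)=H_1(\BC_e,\OM)=0$. We obtain an exact sequence
\begin{equation}\label{eq:ext}
0\to Q(\Phi)\to M_{c_1}^*\to\OM^d\to0.
\end{equation}
Since $\SC^W=\Delta_0$, an element $(t_i)$ of $\OM^d$ has a $W$-invariant lift
if and only if it extends to a map $E\to\Delta_0|_U$, that is, if
$\sum t_ix_i=0$. So the image of the connecting map of \eqref{eq:ext} has the
same order as $P(\Phi)/Q(\Phi)$. Hence $M_{c_1}\simeq I^*\simeq I$.

The inclusion of $\Delta_0^d|_U$ extends to a map $\Delta_0^d\to\ov P_{c_1}$.
By \eqref{eq:ext}, its image under $\VM$ is injective modulo $\ell$. As
$\Delta_0$ is saturated, the map itself is injective modulo $\ell$. Its
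cokernel is therefore a lattice, and it has top $c_1$, so it is $\Delta_1$.
A cuspidal subobject of $\FM\ov P_{c_1}$ does not meet $\FM\Delta_0^d$, so it
embeds in $\FM\Delta_1$. There $c_0$ does not occur, and $c_1$ occurs only as
the top. If $c_1$ were a cuspidal subobject, we would have
$\FM\Delta_1=c_1$, which contradicts $\VM\FM\Delta_1\neq0$.
\end{proof}

\section{Groups of rank $2\ell-2$}
\label{sec:rank}

In this section $(G,\ell)$ is $(G_2,2)$, $(F_4,3)$ or $(E_8,5)$. The proper
Levi subgroups with a cuspidal object are the tori and those of type
$A_{\ell-1}$, and that object is $c_0$. So (H) holds, by Proposition
\ref{prop:reg}. For $S$ non-cuspidal, $M_S$ is a summand of $\OM[W/W_L]$ for
such an $L$. We only use the Richardson sheaves coming from these $L$.

\subsection{Exterior powers}
\label{subsec:data}

The pairs $(\OC_k,\rho_k)$ attached to $\Lambda^kV$ are as follows
\cite[\S13.3]{Ca}. We include $E_6$ for the next section.
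\[
\begin{array}{c|c|c|c|c}
k=0&k=1&k=2&k=3&k=4\\
\hline
G_2,\ 1&G_2(a_1),\ 1&&&\\
F_4,\ 1&F_4(a_1),\ 1&F_4(a_3),\ (2,2)&&\\
E_6,\ 1&E_6(a_1),\ 1&E_6(a_3),\ \e&&\\
E_8,\ 1&E_8(a_1),\ 1&E_8(a_3),\ \e&E_8(b_5),\ \e&E_8(a_7),\ (2,1^3)
\end{array}
\]
For the entries with $k\geq1$ and for $e\in\OC_k$, the Green functions
\cite{Sh,BS} give
\begin{equation}\label{eq:green}
\Hom_{A_G(e)}(\rho_k,H^*(\BC_e,\KM))=\Lambda^kV\oplus\Lambda^{k-1}V,
\end{equation}
and only the first summand is in the top degree. In type $E$, these modules
come from the exterior powers of the reflection representation of the affine
Hecke algebra \cite{Lu1}; see also \cite{So}.

Let $\OC_*=\OC_{\ell-1}$. Its component group is $\SG_3$, $\SG_4$ or $\SG_5$.
Let $\mathfrak X$ be the set of $\chi$ with $\OC_\chi>\OC_*$. We need the
following known facts \cite{Ca,Sh,BS,Ju2}.
\begin{enumerate}[(a)]
\item Every distinguished orbit is $\geq\OC_*$, and $\OC_*$ is the only orbit
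whose component group has order divisible by $\ell$.
\item Over $\KM$, the only pair missing from the Springer correspondence is
the cuspidal pair $(\OC_*,\e)$. For $e\in\OC_*$, the character $\e$ does not
occur in $H^*(\BC_e,\KM)$.
\item If $\chi\in\mathfrak X$, then the orbit of $\chi\otimes\sgn$ is not
$\geq\OC_*$.
\item For $k<\ell$, the reduction of $\Lambda^kV$ is irreducible.
\end{enumerate}

We set $c_k=\ic(\OC_k,\FM\rho_k)$ for $k<\ell-1$, and
$c_{\ell-1}=\ic(\OC_*,\FM\e)$. The corresponding projective module $\Pi$ has
character $\rho_k$ in the first case, and $\rho_{\ell-1}+\e$ in the second.
By (b), we may replace $\rho_k$ by $\KM\Pi$ in \eqref{eq:green}.

\subsection{Richardson sheaves above $\OC_*$}

\begin{lemma}
For each $\chi\in\mathfrak X$ there is a unique Richardson sheaf $T_\chi$ with
support $\ov\OC_\chi$ whose local system on $\OC_\chi$ is a lattice in
$\rho_\chi$.
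\end{lemma}

\begin{proof}
By (a), (b) and Lemma \ref{lem:rich}, the Richardson sheaves whose character
involves an element of $\mathfrak X$ are indexed in this way by a subset of
$\mathfrak X$. So it is enough to show that no non-zero linear combination
$f$ of $\mathfrak X$ is orthogonal to all the $\ch T$.

Given such an $f$, choose a constituent $\psi$ of $f\otimes\sgn$ with
$\OC_\psi$ maximal. By (a) and (c), $S=\ic(\OC_\psi,\FM\rho_\psi)$ is simple
and not cuspidal. Hence $M_S\otimes\sgn=\VM T$ for a Richardson sheaf $T$.
By \eqref{eq:tri}, $\langle f,\ch T\rangle=\langle f\otimes\sgn,\ch M_S\rangle$
is the coefficient of $\psi$ in $f\otimes\sgn$. This is not zero, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:wedge}
Let $\chi\in\mathfrak X$ and $k<\ell$. If $\Lambda^kV$ occurs in
$\ch T_\chi$, then $\chi=\Lambda^kV$.
\end{lemma}

\begin{proof}
Suppose $k<\ell-1$. Then $\Lambda^kV$ does not occur in $\Ind_{W_L}^W\sgn$ for
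$L$ of type $A_{\ell-1}$. So $\VM T_\chi$ is projective, and by (d) it is the
projective cover of the reduction of $\Lambda^kV$. The same holds for
$\VM T_{\Lambda^kV}$, hence $\chi=\Lambda^kV$.

Suppose $k=\ell-1$. The character $\Lambda^kV$ has degree $2$, $6$ or $70$, and
the $\ell$-part of $|W|$ is $\ell^2$. So its block has defect one. All
characters of $W$ are rational, so the Brauer tree is a line, with one
character at each vertex \cite[Ch.~VII]{Fe}. By (d), $\Lambda^kV$ is an end of
this line. It is fixed by $-\otimes\sgn$, since $\dim V=2k$. Therefore
$-\otimes\sgn$ fixes every character of the block. But $\chi$ lies in this
block, because $\VM T_\chi$ is indecomposable. This contradicts (c).
\end{proof}

\subsection{Cuspidal columns}

\begin{theorem}\label{th:rank}
The cuspidal objects are $c_0,\dots,c_{\ell-1}$. Each $\ov P_{c_k}$ is
saturated, and $M_{c_k}\simeq\Lambda^kX$, where $X$ is the root lattice over
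$\OM$.
\end{theorem}

\begin{proof}
We first prove that $\ch M_{c_k}=\Lambda^kV$, by induction on $k$. This is
clear for $k=0$. For $k\geq1$ we apply Section \ref{sec:tech} to $c=c_k$. The
simple objects on $U'$ are the $S_\chi=\ic(\OC_\chi,\FM\rho_\chi)$ with
$\OC_\chi>\OC_k$.

We claim that $\Psi^n(S_\chi)=0$ for all $n$ if $\chi\neq\Lambda^{k-1}V$. By
Lemma \ref{lem:wedge}, $\ch T_\chi$ contains neither $\Lambda^kV$ nor
$\Lambda^{k-1}V$. By \eqref{eq:green}, Lemma \ref{lem:even} and \eqref{eq:les},
all the $\Psi^n$ vanish on $T_\chi$, hence on $\FM T_\chi$. Now $S_\chi$ occurs
once in $\FM T_\chi$, and the other composition factors have smaller support.
None of them is $c_{k-1}$, since by the induction hypothesis
\[
[\FM T_\chi:c_{k-1}]=\langle\ch T_\chi,\ch M_{c_{k-1}}\rangle
=\langle\ch T_\chi,\Lambda^{k-1}V\rangle=0.
\]
The claim follows by induction on $\dim\OC_\chi$.

For $\chi=\Lambda^{k-1}V$, the claim gives
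$\Psi^n(S_\chi)\simeq\Psi^n(\FM T_\chi)$. Since $\ch T_\chi$ does not contain
$\Lambda^kV$, Lemma \ref{lem:even} shows that $a^n$ and $b^n$ vanish on
$\FM T_\chi$ for $|n|\leq1$. So $S_\chi$ is inert too. By Corollary
\ref{cor:inert}, $d_{\chi,c_k}=0$ whenever $\OC_\chi>\OC_k$. Together with
\eqref{eq:tri}, this gives $\ch M_{c_k}=\Lambda^kV$.

A power of order $\ell$ of a Coxeter element has characteristic polynomial
$(1+t+\dots+t^{\ell-1})^2$. Its trace on $\Lambda^kV$ is $(-1)^k(k+1)$ for
$k<\ell$. So the $c_k$ are cuspidal by Lemma \ref{lem:green}, and by (C4)
there are no others. It follows that the only cuspidal composition factor of
$\FM\ov P_{c_k}$ is its top. This is not a subobject, because
$\VM\FM\ov P_{c_k}\neq0$. Thus $\ov P_{c_k}$ is saturated, by Proposition
\ref{prop:red}. Finally, (d) implies that all lattices in $\Lambda^kV$ are
isomorphic.
\end{proof}

\section{Type $E_6$ in characteristic $3$}
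\label{sec:E6}

The proper Levi subgroups with a cuspidal object are now the tori and those
of type $A_2$ or $2A_2$, so (H) holds again. But $V$ and $\Lambda^2V$ have
reducible reductions, and the argument is different.

We apply Section \ref{sec:tech} to $c=c_2=\ic(E_6(a_3),\FM\e)$. The component
group has order $2$. The orbits in $U'$ are $E_6$, $E_6(a_1)$ and $D_5$. They
have trivial component groups, and characters $1$, $V$ and $\phi_{20,2}$.
Writing $\mathbf n$ for a simple $\FM W$-module of dimension $n$, we have
\cite{Ju2}
\[
[\FM V]=\mathbf1+\mathbf5,\qquad[\FM\Lambda^2V]=\mathbf5+\mathbf{10},\qquad
[\FM\phi_{20,2}]=\mathbf1+\mathbf5+\mathbf{14}.
\]
Let $T_n$ be the summand of $\SC$ corresponding to the projective cover of
$\mathbf n$.

\subsection{Decomposition numbers}

\begin{proposition}\label{prop:E6}
We have $\ch M_{c_2}=\Lambda^2V+V$. There is a map $u:\Delta_1\to T_5$ such
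that none of $c_0$, $c_1$, $c_2$ occurs in the kernel of $\FM u$.
\end{proposition}

\begin{proof}
The character of $T_{14}$ contains none of $1$, $V$, $\Lambda^2V$, and
$T_{14}|_{U'}$ is the shifted constant sheaf on $D_5$. By \eqref{eq:green} and
Lemma \ref{lem:even}, all the $\Psi^n$ vanish on it. So they vanish on every
perverse sheaf on $U'$ supported on $D_5$. In particular
$d_{\phi_{20,2},c_2}=0$.

The character of $T_5$ contains $V$ and $\Lambda^2V$ once, and does not contain
$1$. So there is an injection $u:\Delta_1\to T_5$ which is an isomorphism on
the subregular orbit. Its cokernel $N$ is killed by all the $\Psi^n$. Hence
$\Psi^0(\Delta_1)=\Psi^0(T_5)$, and this is the cokernel of
$a^0(T_5)\to b^0(T_5)$. Both modules are free of rank one, and the map is
bijective over $\KM$. It is not bijective over $\OM$: otherwise $T_5|_U$ would
have a summand supported on $E_6(a_3)$, contrary to Lemma \ref{lem:rich}. So
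$\Psi^0(\Delta_1)$ is finite, cyclic and non-zero. By Corollary
\ref{cor:inert}, $d_{V,c_2}=1$.

The kernel of $\FM u$ is ${}_\ell N$. Its support excludes $c_0$ and $c_1$.
Since $b^0(\Delta_1)=0$, the module $a^0(N)\simeq b^0(N)\simeq b^0(T_5)$ is
free. So $a^0({}_\ell N)=0$, and Lemma \ref{lem:inert}(i) excludes $c_2$.

It remains to show that $d_{1,c_2}=0$. Let $\nabla_0=\DM\Delta_0$, and let $C$
be the cokernel of the natural injection $\Delta_0\to\nabla_0$. It has finite
length, and $C\simeq\DM C[1]$. As $\SC/\Delta_0$ is a lattice, duality gives a
surjection $\SC\to\nabla_0$. It vanishes on the summands other than $T_1$, so
$C$ is a quotient of $T_1$. The character of $T_1$ does not contain
$\Lambda^2V$. Hence $b^0(C)=0$, that is, $c_2$ is not a quotient of $C|_U$. By
self-duality it is not a subobject either, so $a^0(C)=0$.

By \cite[\S4]{Ju1}, the stalk of $C$ on the subregular orbit is
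$P(\Phi)/Q(\Phi)=\mathbb Z/3$. So $C|_{U'}$ has exactly one composition factor
which is not supported on $D_5$. Lemma \ref{lem:inert}(ii) gives $[C:c_2]=0$.
Finally, the map $\FM\Delta_0\to\FM\nabla_0$ has image $c_0$ and kernel
${}_\ell C$. Thus $c_2$ does not occur in $\FM\Delta_0$.
\end{proof}

\subsection{Cuspidal columns}

\begin{theorem}\label{th:E6}
The cuspidal objects are $c_0$, $c_1$, $c_2$. Each $\ov P_{c_k}$ is saturated,
and $M_{c_k}\simeq\Lambda^kI$.
\end{theorem}

\begin{proof}
The characters $1$, $V+1$ and $\Lambda^2V+V$ take the values $1$, $-2$ and $3$
at an element of type $3A_2$. So Lemma \ref{lem:green} and (C4) give the list,
which is also in \cite{AHJR3}. A cuspidal subobject of $\FM\Delta_1$ would be
killed by $\FM u$, as $T_5$ is saturated. By Proposition \ref{prop:E6} there
is none. Propositions \ref{prop:reg}, \ref{prop:sub} and \ref{prop:red} now
settle the cases $k=0$ and $k=1$.

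For $k=2$, we pass to the Serre quotient of the category of objects of
finite length by the non-cuspidal simple objects. There $\FM\Delta_1$ is
uniserial, with top $c_1$ and socle $c_2$. It embeds in $\FM T_5$ with
quotient $c_2$. By Lemma \ref{lem:rich}, $T_5$ is self-dual, so $\FM T_5$ also
has a uniserial quotient with top $c_2$ and socle $c_1$. Hence its top is
$c_2$. So there is a map $\FM\ov P_{c_2}\to\FM T_5$ which is surjective in the
quotient category. Both sides have length three there, so its kernel has no
cuspidal factor. As before, $\FM\ov P_{c_2}$ has no cuspidal subobject. Thus
$\ov P_{c_2}$ is saturated and $M_{c_2}$ is indecomposable.

The lattice $\Lambda^2I$ meets $\Lambda^2V$ in $\Lambda^2Q(\Phi)$ and projects
onto $\Lambda^2P(\Phi)$, so it is indecomposable too. Let us show that there is
only one indecomposable lattice with character $\Lambda^2V+V$.

The module $\FM Q(\Phi)$ has no trivial quotient, so it is indecomposable. The
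same holds for the $\SG_6$-module $\FM Q(A_5)$. The latter is the
$(-1)$-eigenspace of a reflection on $\FM\Lambda^2Q(\Phi)$, and both
$\mathbf5$ and $\mathbf{10}$ contribute to it. So $\FM\Lambda^2Q(\Phi)$ is
indecomposable. By duality, so are $\FM P(\Phi)$ and $\FM\Lambda^2P(\Phi)$.
Therefore the lattices in $V$ form a chain with quotients alternately
$\mathbf1$ and $\mathbf5$, and those in $\Lambda^2V$ form a chain with
quotients alternately $\mathbf5$ and $\mathbf{10}$. An indecomposable lattice
in $\Lambda^2V\oplus V$ is the fibre product of its two projections over a
non-zero common quotient. That quotient can only be $\mathbf5$, and this
determines the lattice up to isomorphism.
\end{proof}

\section{Decomposition matrices}
\label{sec:main}

\subsection{Main theorem}

Let $X$ be as in the introduction. We view $W(E_6)$ and $W(E_7)$ as parabolic
subgroups of $W(E_8)$.

\begin{theorem}\label{th:main}
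Let $G$ be adjoint, with $(G,\ell)$ one of $(G_2,2)$, $(F_4,3)$, $(E_6,2)$,
$(E_6,3)$, $(E_7,3)$, $(E_8,5)$.
\begin{enumerate}[(i)]
\item The map $S\mapsto M_S$ is a bijection from the simple equivariant
perverse $\FM$-sheaves on $\NC$ to the isomorphism classes of indecomposable
summands of the lattices $\OM[W/W_J]\otimes\Lambda^kX$, with $W_J$ parabolic
and $0\leq k<\ell$. For all $\chi\in\Irr W$, we have
\[
d_{\chi,S}=[\KM M_S:\chi].
\]
\item The object $\ic(\OC,\tau)$ attached to a summand $M$ is read off from
$\ch M$. The orbit $\OC$ is the smallest of the $\OC_\chi$ with $\chi$ in
$\ch M$, and $\tau$ is determined by the equalities
$[\FM\rho_\chi:\tau]=[\KM M:\chi]$ for $\OC_\chi=\OC$.
\item In types $E_6$ and $E_7$ the matrix has no other row. In types $G_2$,
$F_4$ and $E_8$ it has one more, indexed by $\ic(\OC_*,\e)$. The reduction of
this perverse sheaf is the simple object $c_{\ell-1}$ attached to
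$\Lambda^{\ell-1}X$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (C1)--(C3), a Levi subgroup $L\subseteq G$ with a cuspidal object $c$
appears in the following table.
\[
\begin{array}{l|l|l}
L&M_c&\text{reference}\\
\hline
\text{torus, or all factors of type }A&\OM&\text{Proposition \ref{prop:reg}}\\
D_4,\ D_5\quad(\ell=2)&\OM,\ I&\text{Propositions \ref{prop:reg}, \ref{prop:sub}}\\
E_6\quad(\ell=3)&\OM,\ I,\ \Lambda^2I&\text{Theorem \ref{th:E6}}\\
G_2,\ F_4,\ E_8&\Lambda^kX\ \ (k<\ell)&\text{Theorem \ref{th:rank}}
\end{array}
\]
By induction on the rank, $\ov P_c$ is saturated in each case. For $D_4$ and
$D_5$ this follows from Propositions \ref{prop:sub} and \ref{prop:red},
because only the regular and subregular orbits are distinguished.

No $M_S$ is zero. This follows from \eqref{eq:tri}: the only pair which can
be missing from the Springer correspondence is $(\OC_*,\e)$, and $\FM\e$
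occurs in $\FM\rho_{\ell-1}$. By Proposition \ref{prop:red}, the $M_S$ are
indecomposable and pairwise non-isomorphic. In particular $\mathfrak P_G$ is
closed under summands.

By \eqref{eq:X}, each $M_c$ in the table is a summand of some
$\Lambda^kX|_{W_L}$ with $k<\ell$. So each $M_S$ is a summand of some
$\OM[W/W_L]\otimes\Lambda^kX$.

For the converse, it is enough to show that $\Lambda^kX\in\mathfrak P_G$ for
$k<\ell$, since we can then restrict and induce. In rank $2\ell-2$ this is
Theorem \ref{th:rank}. In the other cases, take $L$ of type $D_5$ if $\ell=2$,
and of type $E_6$ if $\ell=3$. By \eqref{eq:X}, $\Lambda^kX|_{W_L}$ is a sum of
lattices $\Lambda^iI$ with $i\leq k$, so it lies in $\mathfrak P_L$. The index
of $W_L$ is $27$, $1$ or $56$, which is prime to $\ell$. So $\Lambda^kX$ is a
summand of the induced lattice. This proves (i).

Part (ii) follows from \eqref{eq:tri}, since the columns of the decomposition
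matrix of a component group are distinct, and remain so for $\OC_*$ when the
row $\e$ is removed. For (iii), all the composition factors of the reduction
of $\ic(\OC_*,\e)$ are cuspidal \cite[Proposition 2.22]{AHJR1}. The only
cuspidal object supported on $\ov\OC_*$ is $c_{\ell-1}$, and it occurs once.
\end{proof}

\subsection{Examples}

The first example concerns the row of the regular orbit, whose subregular
entries were computed in \cite{Ju1}.

\begin{corollary}
For $(F_4,3)$, $(E_6,3)$ and $(E_8,5)$, the perverse sheaf $\FM_\NC[2\nu]$ is
multiplicity-free, of length $4$, $5$ and $3$ respectively.
\end{corollary}

\begin{proof}
The cuspidal columns contribute $1$, $2$ and $1$ factors. The other $M_S$ are
the summands of the $\OM[W/W_J]$ with $W_J\neq W$. Each of these modules
contains the trivial character once, in its Scott summand. Two Scott summands
are isomorphic if and only if the Sylow $\ell$-subgroups of the $W_J$ are
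conjugate. There are $3$, $3$ and $2$ such classes.
\end{proof}

Let us write out the whole matrix for $(F_4,3)$. There is a surjection
$W\to\SG_3\times\SG_3$ taking simple reflections to simple reflections. Its
kernel is a $2$-group which acts absolutely irreducibly on $\FM X$. The
parabolic permutation modules of $\SG_3$ have three indecomposable summands,
whose characters are the columns of the matrix $D$ below. For two such
summands $Y$ and $Y'$, the lattices $Y\boxtimes Y'$ and
$X\otimes(Y\boxtimes Y')$ are indecomposable summands of \eqref{eq:M}. This
gives $18$ columns. The other $7$ come from $\Lambda^2X$, from the two
indecomposable projective modules in its block, and from the four characters
of degree $9$. So the $26\times25$ matrix is the direct sum of two copies of
$D\otimes D$, the identity matrix of size $4$, and $D'$, where
\[
D=\begin{array}{c|ccc}(3)&1&1&0\\(2,1)&0&1&1\\(1^3)&0&0&1\end{array}
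\qquad\qquad
D'=\begin{array}{c|ccc}(F_4(a_3),\e)&1&0&0\\\Lambda^2V=\phi''_{6,6}&1&1&0\\
\phi_{12,4}&0&1&1\\\phi'_{6,6}&0&0&1\end{array}
\]

\subsection{Type $E_8$ in characteristic $3$}

Here there are $105$ simple objects, and $8$ of them are cuspidal.

\begin{theorem}
Let $G$ be of type $E_8$, and $\ell=3$.
\begin{enumerate}[(i)]
\item The map $S\mapsto M_S$ is a bijection from the $97$ non-cuspidal simple
objects to the isomorphism classes of indecomposable summands of the
$\OM[W/W_J]\otimes\Lambda^kX$, with $W_J\subseteq W(E_6)$ and $k\leq2$.
\item The objects attached to $(E_8,1)$, $(E_8(a_1),1)$, $(E_8(a_2),1)$ and
$(E_8(a_3),\e)$ are cuspidal. Their columns have no non-zero entry off the
diagonal.
\item For $S=\ic(E_8(b_6),\FM\e)$, the character $\sum_\chi d_{\chi,S}\,\chi$
is not the character of an indecomposable $\OM W$-lattice.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Every proper Levi subgroup with a cuspidal object is conjugate to a Levi
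subgroup of the one of type $E_6$. So (H) holds. The assertion follows from
Theorem \ref{th:main} for $E_6$, Lemma \ref{lem:ind} and Proposition
\ref{prop:red}.

(ii) The four characters are $1$, $V$, $\phi_{35,2}$ and $\Lambda^2V$. Their
orbits are the four largest ones, and the first three have trivial component
groups. Their reductions are irreducible and distinct \cite{Ju2}. So for each
such $\chi$ there is a summand $T_\chi$ of $\SC$ whose character contains
$\chi$ once and none of the other three. Take for $c$ the second, third and
fourth object in turn. By the previous steps, the simple objects on $U'$ are
the $\FM T_\chi|_{U'}$ for the preceding $\chi$. They are inert by Lemma
\ref{lem:even}, so Corollary \ref{cor:inert} gives the column of $c$. The four
characters take the values $1$, $-4$, $5$, $10$ at an element of type $4A_2$,
so Lemma \ref{lem:green} gives cuspidality.

(iii) The component group is $\SG_3$. Its characters $(2,1)$ and $\e$
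correspond to $\phi_{175,12}$ and $\phi_{840,13}$ \cite[\S13.3]{Ca}. By
\eqref{eq:tri}, both occur in the column of $S$. The central element $-1$ of
$W$ acts on them by opposite signs, so they lie in different $3$-blocks.
\end{proof}

\end{document}
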